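\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathcal E}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cU{\mathcal U}
\def\Pc{\mathcal P^{\mathrm{can}}}
\def\Gr{\mathrm{Gr}}
\def\HN{\mathrm{HN}}
\def\GL{\mathrm{GL}}
\def\pr{\operatorname{pr}}
\def\gr{\operatorname{gr}}
\def\slo{\operatorname{sl}}

\begin{document}

\title[Maximal weakly admissible loci]{Maximal weakly admissible loci for arbitrary isocrystals and cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

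\begin{abstract}
For $b$ basic and $\mu$ minuscule, Chen and Tong showed that three conditions are equivalent: the weakly admissible locus is a union of Newton strata; $(G,\mu)$ is weakly fully Hodge-Newton decomposable; the Newton stratification refines the Harder-Narasimhan stratification. We give a root-theoretic criterion for each of the two geometric conditions, with no hypothesis on $(G,\mu,b)$. The equivalence holds for every $\mu$ when $b$ is basic, and it fails for non-basic $b$. In the non-basic case we list the maximal weakly admissible loci of all quasi-split groups, and for $\GL_n$ we also list the cases in which one stratification refines the other.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$, let $\mu$ be a geometric cocharacter of $G$, and let $b\in G(\breve F)$. A point $x$ of the Schubert cell $\Gr_\mu$ in the $B_{dR}^+$-Grassmannian defines a modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on the Fargues-Fontaine curve. The isomorphism class of $\E_{b,x}$ gives the \emph{Newton stratification} of $\Gr_\mu$. Its semistable stratum is the admissible locus $\Gr_\mu^a$.

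One can also test semistability only against the parabolic reductions that come from the isocrystal. This gives a vector $\HN(x)$ and the \emph{Harder-Narasimhan stratification}, whose semistable stratum is the weakly admissible locus $\Gr_\mu^{wa}$. For arbitrary $(G,\mu,b)$ this stratification was constructed in \cite{CT2}, after \cite{NV,Sh}. When $\mu$ is minuscule, $\Gr_\mu$ is a flag variety and $\Gr^{wa}_\mu$ is the period domain of Rapoport and Zink.

Following Chen and Tong, we call $\Gr_\mu^{wa}$ \emph{maximal} if it is a union of Newton strata.

\begin{itheorem}[Chen-Tong \cite{CT1}]
If $\mu$ is minuscule and $[b]\in B(G,\mu)$ is basic, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Gr_\mu^{wa}$ is maximal;
\item[(b)] $(G,\mu)$ is weakly fully Hodge-Newton decomposable;
\item[(c)] the Newton stratification refines the Harder-Narasimhan stratification.
\end{enumerate}
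\end{itheorem}

The stronger condition $\Gr_\mu^{wa}=\Gr_\mu^a$ is now understood without either hypothesis. It was characterized by Chen-Fargues-Shen \cite{CFS} in the basic minuscule case, by Shen \cite{Sh} for basic $b$, by Chen \cite{Ch} for minuscule $\mu$, and recently by Wu \cite{Wu} in general. To our knowledge, (a) and (c) had been characterized only in the basic minuscule case.

Our main result treats all triples. It applies to each of the loci $\Gr_\mu^{\le v}=\{x\mid \HN(x)\le v\}$, where $v$ is a dominant rational coweight of the adjoint group. The answer is a condition that we call \emph{$v$-separatedness} (Definition \ref{def:sep}). It involves only the root datum, $\mu$ and the Kottwitz invariants of $b$, and it can be decided by a finite computation.

\begin{itheorem}[Theorem \ref{thm:main}]
Let $(G,\mu,b)$ be arbitrary. Then $\Gr_\mu^{\le v}$ is a union of Newton strata if and only if $(G,\mu,b)$ is $v$-separated. In particular, \emph{(a)} holds if and only if the triple is $0$-separated, and \emph{(c)} holds if and only if it is $v$-separated for every $v$.
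\end{itheorem}

For basic $b$, the criterion shows that the theorem of Chen and Tong holds for every $\mu$ (Corollary \ref{cor:basic}). For non-basic $b$ it leads to the following classification. Here $d_\alpha$ denotes the coefficient of the simple coroot $\alpha^\vee$ in $\mu^\diamond-\nu_b$, normalized as in the Notations. For $\GL_n$, the $d_i$ are the vertical distances between the Hodge and Newton polygons.

\begin{itheorem}[Theorem \ref{thm:qs}]
Suppose that $G$ is quasi-split, $G^{ad}$ is $F$-simple and $[b]\in B(G,\mu)$ is not basic. Then $\Gr_\mu^{wa}$ is maximal if and only if $d_\alpha=0$ whenever $\langle\nu_b,\alpha\rangle\ne0$, and one of the following holds.
\begin{enumerate}
\item[(i)] $d_\alpha\le1$ for all $\alpha$.
\item[(ii)] The relative root system has type $A_{n-1}$. Moreover, if $d_i>1$ and $p<i<q$ are the nearest vertices of the polygon of $\nu_b$, then $d_j\notin\Z$ for all $j\in[p,q]$ with $i+q-n\le j\le i+p$. Here $d_0=d_n=0$.
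\item[(iii)] The relative root system has type $D_5$, and $d=(\frac25,\frac45,\frac65,\frac35,0)$ in Bourbaki's numbering, up to the diagram automorphism.
\end{enumerate}
\end{itheorem}

By \cite{Ch,Wu} and the minute criterion of \cite{GHN}, case (i) is the case $\Gr_\mu^{wa}=\Gr_\mu^a$. Maximality cannot be read off from the centralizer of $\nu_b$. For instance, for $\mu=(1,1,0^{(n-2)})$ and $\nu_b=(\frac25^{(5)},0^{(n-5)})$, it holds when $n=6$ and fails when $n\ge7$.

Condition (c) is much more restrictive. In the situation of the last theorem it forces the centralizer of $\nu_b$ to be a maximal Levi subgroup (Proposition \ref{prop:nonbasic}). Thus (a) does not imply (c), already for $\GL_4$ with $\mu=(1,1,0,0)$ and $\nu_b=(1,\frac12,\frac12,0)$. Theorem \ref{thm:gl} lists the non-basic $[b]\in B(\GL_n,\mu)$ satisfying (c). In the remaining non-basic cases we give the criterion but no list.

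The proof uses several ideas from earlier work. Moving a point by a unipotent automorphism of $\E_b$ is the method of \cite{Ch}, also used in \cite{Wu}; we apply it with a generic automorphism. The point built in Proposition \ref{prop:S2} is modelled on constructions in \cite{CFS,CT1}. The second half of Lemma \ref{lem:lift} is the argument of \cite[Proposition 4.6]{CT1}, in the form of \cite[Proposition 1.17]{Wu}. Finally, we compare two parabolic reductions of one bundle by a geometric version of the computation of the constant term of an Eisenstein series.

Section \ref{sec:prelim} collects the facts on bundles and modifications that we use. Section \ref{sec:pairs} studies pairs of reductions. Section \ref{sec:main} proves the main theorem and deduces the basic case. Section \ref{sec:nonbasic} contains the classifications.

\section*{Notations}

Neither stratification changes when we pass to the adjoint group or twist by a basic element (\cite[\S3.2]{Vi}, \cite[\S3]{CT2}). So \emph{we assume from now on that $G$ is adjoint and quasi-split}, with no condition on $b$. A triple for another group is always replaced by the corresponding triple of this kind.

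\begin{itemize}
\item $A\subset T\subset B$ are a maximal split torus, its centralizer and a Borel subgroup, and $\mu\in X_*(T)$ is dominant. We write $\Delta$ for the relative simple roots and $W$ for the relative Weyl group. For $w\in W$, we let $\dot w\in G(F)$ be a representative.
\item $V=X_*(A)_\Q$. The Galois average $\lambda\mapsto\lambda^\diamond$ identifies the Galois coinvariants of $X_*(T)$ with a lattice $Y\subset V$.
\item For $\alpha\in\Delta$, we let $\alpha^\vee$ be the Galois average of an absolute simple coroot above $\alpha$, and we rescale $\alpha$ so that $\langle\alpha^\vee,\alpha\rangle=2$. Then $W\Delta^\vee$ is a reduced root system whose weight lattice contains $Y$. For $\lambda\in V$ we write $\lambda=\sum_\alpha\lambda_\alpha\alpha^\vee$.
\item For $K\subset\Delta$, the standard parabolic subgroup is $P_K=M_KN_K$. The longest element of $W_K$ is $w_K$, and $w_0=w_\Delta$. The sets of shortest representatives of $W/W_K$ and $W_{K'}\backslash W/W_K$ are $W^K$ and ${}^{K'}W^K$.
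\item $\pr_K$ is the average over $W_K$. It does not change the coordinates outside $K$. We write $\lambda\le_K\lambda'$ if $\lambda'-\lambda\in\Q_{\ge0}K^\vee$, and $\le$ for $\le_\Delta$. We fix a $W$-invariant inner product $(\ ,\ )$ on $V$.
\item $C_w\subset Y$ is the monoid generated by the $(\gamma^\vee)^\diamond$, for the absolute roots $\gamma>0$ with $w^{-1}\gamma<0$.
\item $\Sigma\subset Y$ is the set of Galois averages of the weights of the irreducible representation of the dual group with highest weight $\mu$. It is finite and $W$-stable.
\item $C$ is a variable complete algebraically closed extension of $\bar F$. The associated Fargues-Fontaine curve is $X$, with its point $\infty$, and $t$ is a uniformizer at the closed point under discussion. The set $\Gr_\mu(C)$ is the $G(B_{dR}^+)$-orbit of $\mu(t)^{-1}$. Subsets of $\Gr_\mu$ are described by their points over all $C$.
\end{itemize}

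\section{Preliminaries}\label{sec:prelim}

\subsection{The dominance order}

\begin{lemma}\label{lem:order}
Let $K\subset K'\subset\Delta$ and $\lambda\in V$.
\begin{enumerate}
\item Suppose that $K$ is connected, $\lambda$ is $K$-dominant, and $\lambda_\beta\ge0$ for all neighbours $\beta\notin K$ of $K$. Then either $\lambda_\alpha>0$ for all $\alpha\in K$, or the coordinates of $\lambda$ vanish on $K$ and on its neighbours.
\item The map $\pr_K$ preserves $\le_{K'}$ and $K'$-dominance. If $\lambda$ is $K$-dominant, then $\pr_K\lambda\le_K\lambda$. If $v$ is dominant, then $\pr_K\lambda\le v$ if and only if $\lambda_\alpha\le v_\alpha$ for all $\alpha\notin K$.
\item Starting from $K_1=K$, repeatedly adjoin to $K_1$ a root $\alpha\in K'$ with $\langle\pr_{K_1}\lambda,\alpha\rangle<0$. At the end, $\pr_{K_1}\lambda$ is $K'$-dominant and $\pr_K\lambda\le_{K'}\pr_{K_1}\lambda$.
\item If $w\in W^K$ and $\lambda\le_K\lambda'$, then $w\lambda\le w\lambda'$.
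\item If $\eta\in\Sigma$ and $\pm\langle\eta,\alpha\rangle<0$, then $\eta\pm\alpha^\vee\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse of an irreducible Cartan matrix has positive entries. This gives (1), and (2) follows by applying (1) to the components of $K$. Each step in (3) averages a vector which is antidominant for the enlarged set, and so increases it. Assertion (4) holds because $wK$ consists of positive roots. For (5), lift $\eta$ to an absolute weight. Some absolute simple root above $\alpha$ pairs with it with the same sign, and we use the corresponding root string.
\end{proof}

\subsection{Reductions and modifications}

An $M_K$-bundle $\cM$ on $X$ has a first Chern class $c(\cM)\in Y/\Z K^\vee$, which we view as a subset of $Y$, and a $K$-dominant Harder-Narasimhan vector $\nu(\cM)$. These determine $\cM$. Each class contains exactly one semistable bundle, and every $M_K$-bundle comes from an element of $M_K(\breve F)$ \cite{Fa}.

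For a $P_K$-bundle $\cP$, let $\gr\cP$ be the associated $M_K$-bundle, and call $\slo(\cP)=\pr_Kc(\gr\cP)$ its \emph{slope}. A \emph{refinement} of $\cP$ is a reduction to a smaller standard parabolic subgroup. Refinements correspond to reductions of $\gr\cP$. The \emph{type} of a modification of $M_K$-bundles is the Galois average of its $M_K$-dominant relative position.

We use the following known facts.
\begin{enumerate}
\item[(F1)] Every standard parabolic reduction of $\cM$ has slope $\le_K\nu(\cM)$. If equality holds, it refines the canonical reduction (\cite[Theorem 4.5.1]{Sch}, \cite[Theorem 1.8]{CFS}).
\item[(F2)] Let $\cM$ be semistable, and fix a closed point and a Schubert cell of $M_K$ of type $\eta$. The modifications of $\cM$ by points of this cell are exactly the $\cM'$ with $c(\cM')=c(\cM)+\eta$ and $\nu(\cM')\le_K\nu(\cM)+\eta$. In particular, one of them is semistable (\cite{Ra}, \cite[Proposition 5.2]{CFS}, \cite[\S5]{Vi}).
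\item[(F3)] The image of $\Gr_\mu(C)$ under the Iwasawa projection to $\Gr_{M_K}(C)$ is a union of Schubert cells. Their types lie in $\Sigma$, and every element of $\Sigma$ is $\le_K$ one of these types (\cite[Lemma 5.4.1]{GHKR}, \cite[\S1.2]{CT2}).
\item[(F4)] Let $\lambda\in Y$ and $\langle\pr_K\lambda,\alpha\rangle<0$. Then the semistable $M_{K\cup\{\alpha\}}$-bundle of class $\lambda$ has a standard parabolic reduction whose graded bundle is the semistable $M_K$-bundle of class $\lambda$. This is a special case of \cite[Theorem 1.2]{Vi}.
\end{enumerate}
The complement of a closed point $z\in X$ is affine, so torsors under twisted forms of $N_K$ are trivial on it. Hence:
\begin{enumerate}
\item[(F5)] Two $P_K$-bundles with isomorphic graded bundles differ by a modification at $z$ by an element of $N_K(\widehat{\mathcal O}_{X,z}[t^{-1}])$.
\end{enumerate}

\subsection{The Harder-Narasimhan stratification}

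Put $\E=\E_b$ and $\E_x=\E_{b,x}$. Parabolic reductions of $\E$ and of $\E_x$ correspond bijectively, and we write this as $\cP\mapsto\cP_x$. We call $\cP$ \emph{rational} if it comes from a reduction of $b$ to a standard Levi subgroup.

As $\cP$ runs over the rational reductions, the vectors $\slo(\cP_x)$ have a greatest element $\HN(x)$, which is dominant \cite[\S3]{CT2}. It does not change when $C$ is enlarged. By (F3) it has the form $\pr_K(w\nu(\E)+\eta)$ with $w\in W$ and $\eta\in\Sigma$, so it takes finitely many values. We have $\Gr_\mu^{wa}=\Gr_\mu^{\le0}$.

The following data will be used throughout:
\begin{gather*}
e=\nu(\E)=-w_0\nu_b,\qquad J=\{\alpha\in\Delta\mid\langle e,\alpha\rangle=0\},\qquad \Lambda=c(\E)+\mu^\diamond=\mu^\diamond-\kappa(b),\\
R=\{\alpha\in\Delta\mid (e+\mu^\diamond-\lambda)_\alpha\in\Z\text{ for }\lambda\in\Lambda\},\qquad I=\Delta\setminus R.
\end{gather*}
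Thus $\Lambda=c(\E_x)$ is a coset of $\Z\Delta^\vee$. In the definition of $R$, one may replace $\mu^\diamond$ by any $\eta\in\Sigma$.

Let $\Pc$ be the canonical reduction of $\E$, which is a reduction to $P_J$. We call a reduction of $\E$ \emph{ordered} if its slope is $e$.

\begin{lemma}\label{lem:ordered}
An ordered $P_K$-reduction exists if and only if $I\subset K\subset J$. Such a reduction $\cP$ refines $\Pc$ and is rational, and $\gr\cP$ is semistable. The twist $\mathcal N$ of $N_K$ by $\cP$ satisfies $H^1(X,\mathcal N)=1$.
\end{lemma}

\begin{proof}
By (F1), $\cP$ refines $\Pc$ and $\gr\cP$ is semistable. The twist of $N_K$ by $\gr\cP$ is then an iterated extension of vector bundles with non-negative slopes, so its $H^1$ is trivial. Hence $\cP$ is induced from $\gr\cP=\E_{b'}$, for some $b'\in M_K(\breve F)$.

The resulting isomorphism $\E_{b'}\times^{M_K}G\simeq\E$ differs from an isomorphism of isocrystals by a section of the twist of $N_J$ \cite[\S III.5]{FS}. Since $N_J\subset P_K$, the reduction $\cP$ is rational.

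Finally, $I\subset K\subset J$ says exactly that $e=\pr_K\epsilon$ for some $\epsilon\in c(\E)$. In that case the semistable $M_K$-bundle of class $\epsilon$ induces $\E$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\cP$ be a $P_K$-reduction of $\E$ with $\gr\cP$ semistable. Let $\cM$ be an $M_K$-bundle with $c(\cM)\subset\Lambda$ and $\nu(\cM)\le_K\slo(\cP)+\eta$ for some $\eta\in\Sigma$. Then $\gr\cP_x\simeq\cM$ for some $x\in\Gr_\mu(C)$. If $\cP$ is ordered, one can moreover take $\cP_x$ to be any given $P_K$-bundle with graded bundle $\cM$.
\end{lemma}

\begin{proof}
The first assertion follows from (F3) and (F2). For the second, (F5) shows that the given bundle is $\cP_{nx}$ for some $n\in\mathcal N(B_{dR})$. As $H^1(X,\mathcal N)=1$, we can write $n=n'n''$ with $n'\in\mathcal N(X\setminus\{\infty\})$ and $n''\in\mathcal N(B_{dR}^+)$. Then $n''x\in\Gr_\mu(C)$ and $\cP_{n''x}\simeq\cP_{nx}$.
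\end{proof}

Since $\Sigma$ is $W_K$-stable, the lemma applies in particular to a semistable $\cM$ with $c(\cM)\subset\Lambda$ and slope $\slo(\cP)+\pr_K\eta$.

\section{Pairs of parabolic reductions}\label{sec:pairs}

Let $\cP$ and $\cP'$ be reductions of a $G$-bundle to $P_K$ and $P_{K'}$. They are generically trivial \cite{Ans}, and $F$ is algebraically closed in $F(X)$. By the Bruhat decomposition of $G(F(X))$, they have generic sections $s$ and $s'$ with $s=s'\dot w$, for a unique $w\in{}^{K'}W^K$. We call $w$ their \emph{relative position}. The sections $s$ and $s'$ define refinements $\cB$ and $\cB'$ to $B$, again in relative position $w$.

\begin{lemma}\label{lem:pair}
If two $B$-reductions $\cB$ and $\cB'$ of a $G$-bundle are in relative position $w$, then
\[
w\slo(\cB)-\slo(\cB')\in C_w .
\]
\end{lemma}

\begin{proof}
In the trivialization $s'$, the bundle is given by points $g_z$ of the affine Grassmannians at the closed points $z$, almost all trivial. For a Borel subgroup $B_1=TU_1$ over $\bar F$, let $h_z(B_1)\in X_*(T)$ be such that $g_z$ lies in the $U_1$-orbit of $t^{-h_z(B_1)}$. Then
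\[
\slo(\cB')=\sum_zh_z(B)^\diamond,\qquad w\slo(\cB)=\sum_zh_z(wBw^{-1})^\diamond .
\]
Suppose that $B_1$ and $B_2$ are adjacent, and let $\gamma$ be the root of $B_1$ which is not a root of $B_2$. A computation in $\mathrm{SL}_2$ gives $h_z(B_2)-h_z(B_1)\in\Z_{\ge0}\gamma^\vee$; this is Arthur's positivity property \cite{Ar}. Now sum along a minimal gallery from $B$ to $wBw^{-1}$.
\end{proof}

We need a converse in which the instability of both graded bundles is controlled.

\begin{proposition}\label{prop:pair}
Let $w\in{}^{K'}W^K$ and $\lambda,\lambda'\in Y$ satisfy $w\lambda-\lambda'\in C_w$. Then some $G$-bundle has reductions $\cP$ to $P_K$ and $\cP'$ to $P_{K'}$ such that $\gr\cP$ and $\gr\cP'$ have classes $\lambda$ and $\lambda'$, and
\[
\nu(\gr\cP)=\pr_{K_1}\lambda,\qquad\nu(\gr\cP')=\pr_{K_1'}\lambda'
\]
for some $K_1\subset K$ and $K_1'\subset K'$.
\end{proposition}

\begin{proof}
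Write $P=MN$ for $wP_Kw^{-1}$ and $P'=M'N'$ for $P_{K'}$, and put $L=M\cap M'$. Since $w\in{}^{K'}W^K$, the group $P\cap M'=L(N\cap M')$ is a standard parabolic subgroup of $M'$. Likewise $P'\cap M=L(N'\cap M)$ is the $w$-conjugate of a standard parabolic subgroup of $M_K$. Put $Q=(P'\cap M)N$ and $Q'=(P\cap M')N'$.

Start with the $G$-bundle induced from the semistable $L$-bundle of class $\lambda'$, with its reductions to $Q$ and $Q'$. We modify it at distinct closed points, using a trivialization of the $L$-bundle at each point. The two reductions are carried along.

Write $w\lambda-\lambda'=\sum_i(\gamma_i^\vee)^\diamond$ with $\gamma_i>0>w^{-1}\gamma_i$. Then $\gamma_i$ is a root of $N'$ and $-\gamma_i$ is a root of $N$. At a point $z_i$, modify by $l_iu_{\gamma_i}(t^{-1})$, where $u_{\gamma_i}$ is the root subgroup and $l_i\in L(\widehat{\mathcal O}_{X,z_i})$. This does not change the graded bundle of the $Q'$-reduction. It modifies that of the $Q$-reduction by $l_it^{-\gamma_i^\vee}$. By (F2) we can choose the $l_i$ successively so that the latter stays semistable. Both graded bundles are now semistable, of classes $w\lambda$ for $Q$ and $\lambda'$ for $Q'$.

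Next modify at a new point by an element of $N'\cap M$. This does not change the $M'$-bundle with its reduction to $P\cap M'$. By (F5), it can turn the $(P'\cap M)$-bundle into any other one with the same graded bundle. Apply (F4) at each step of the procedure in Lemma \ref{lem:order}(3). We find that the $M$-bundle, transported to $M_K$, can be made to have Harder-Narasimhan vector $\pr_{K_1}\lambda$.

A last modification, by an element of $N\cap M'$, does the same for the $M'$-bundle and leaves the $M$-bundle unchanged.
\end{proof}

\section{Maximal weakly admissible locus}\label{sec:main}

\subsection{The criterion}

Fix a dominant $v\in V$. For $K\subset J$, put
\[
\Lambda_K=\{\lambda\in\Lambda\mid\lambda\le_Ke+\eta\text{ for some }\eta\in\Sigma\}.
\]

\begin{definition}\label{def:sep}
The triple $(G,\mu,b)$ is \emph{$v$-separated} if it satisfies the following conditions.
\begin{enumerate}
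\item[(S1)] Let $\eta\in\Sigma$ and $I\subset K\subset J$. If $\pr_K(e+\eta)$ is $J$-dominant and $\le v$, then its dominant $W$-conjugate is $\le v$.
\item[(S2)] Let $\eta\in\Sigma$. If $\pr_J(e+\eta)\le v$, then $(e+\eta)_\alpha\le v_\alpha+1$ for all $\alpha\in R$.
\item[(S3)] Let $\alpha\in R$, $\lambda\in\Lambda_J$, $\lambda'\in\Lambda_{J\setminus\{\alpha\}}$ and $w\in{}^{J\setminus\{\alpha\}}W^J$. If $\pr_I\lambda\le v$ and $w\lambda-\lambda'\in C_w$, then $\lambda'_\alpha\le v_\alpha$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
The locus $\Gr_\mu^{\le v}$ is a union of Newton strata if and only if $(G,\mu,b)$ is $v$-separated. Consequently:
\begin{enumerate}
\item $\Gr_\mu^{wa}$ is maximal if and only if $(G,\mu,b)$ is $0$-separated;
\item the Newton stratification refines the Harder-Narasimhan stratification if and only if $(G,\mu,b)$ is $v$-separated for all dominant $v$.
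\end{enumerate}
\end{theorem}

\begin{remark}
The criterion is effective. In (S3), the vector $\lambda$ runs over finitely many translates of $-\Z_{\ge0}J^\vee$, and $\lambda'$ over finitely many translates of $-\Z_{\ge0}(J\setminus\{\alpha\})^\vee$. So (S3) amounts to finitely many membership questions in finitely generated monoids. In (2) it suffices to test the finitely many dominant $v$ of the form $\pr_K(we+\eta)$.
\end{remark}

For the proof we introduce the auxiliary locus
\[
\cU_v=\{x\in\Gr_\mu\mid\slo(\cP_x)\le v\text{ for every ordered reduction }\cP\}\supset\Gr_\mu^{\le v}.
\]
By Lemma \ref{lem:order}(2), we have $x\in\cU_v$ if and only if $\slo(\cP_x)_\alpha\le v_\alpha$ for every $\alpha\in R$ and every ordered reduction $\cP$ to $P_{J\setminus\{\alpha\}}$.

We shall see that (S1) means $\cU_v=\Gr_\mu^{\le v}$, and that (S2) and (S3) together mean that $\cU_v$ is a union of Newton strata.

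\subsection{Comparison of the two loci}

\begin{proposition}\label{prop:generic}
Every Newton stratum that meets $\cU_v$ meets $\Gr_\mu^{\le v}$.
\end{proposition}

\begin{proof}
Among the points of $\cU_v$ in the stratum, over all fields, choose $x\in\Gr_\mu(C)$ with $h=\HN(x)$ minimal. We show that $h\le v$.

\emph{Step 1: a generic translate.} Let $\mathfrak n\subset\mathrm{ad}\,\E$ be the part of positive slopes. For a section $f$ of $\mathfrak n$, the automorphism $\exp(f)$ of $\E$ fixes every ordered reduction. So it preserves $\cU_v$ and each Newton stratum.

Vector bundles with non-negative slopes are globally generated. Hence for $m$ large there is a surjection $\mathcal O(1/m)^k\to\mathfrak n$, and the image $H\subset H^0(X,\mathfrak n)$ of the global sections generates $\mathfrak n$. The sections of $\mathcal O(1/m)^k$ are represented by a perfectoid open ball \cite[Proposition II.2.5]{FS}. Take a closed ball around $0$, with untilted ring $\mathcal A\simeq C\langle T_1^{1/p^\infty},\dots,T_k^{1/p^\infty}\rangle$. The Gauss norm embeds $\mathcal A$ in a complete algebraically closed field $C'$. Let $f'$ be the resulting section of $\mathfrak n$ over $C'$, and put $x'=\exp(f')x$.

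Let $\cQ$ be a rational $P_K$-reduction with $\slo(\cQ_{x'})=\HN(x')$, where $K$ is the set of simple roots vanishing on $\HN(x')$. Let $\chi$ be a dominant $F$-rational character of $P_K$, and $V_\chi$ the representation of highest weight $\chi$. Then $\cQ$ defines a line $\breve F\ell\subset V_\chi\otimes\breve F$. For a point $y$, put $\Xi_y=y(V_\chi\otimes B_{dR}^+)$. We have
\[
\langle\slo(\cQ_y)-\slo(\cQ),\chi\rangle=\max\{n\mid t^{-n}\ell\in\Xi_y\}.
\]
Let $n$ be this number for $y=x'$. The maps $B_{dR}^+(\mathcal A)/t^N\to B_{dR}^+(C')/t^N$ are injective, as one sees on graded pieces. So the relation $t^{-n}\ell\in\Xi_{x'}$ specializes to
\begin{equation}\label{eq:spec}
t^{-n}\exp(-f)\ell\in\Xi_x\quad\text{for every $C$-point $f$ of the closed ball.}
\end{equation}
Taking $f=0$ and varying $\chi$, we get $\HN(x')\le\slo(\cQ_x)\le h$. By minimality these are equalities. In particular $t^{-n}\ell$ is a primitive vector of $\Xi_x$.

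\emph{Step 2: differentiation.} Let $f\in H$. Then \eqref{eq:spec} applies to $p^jf$ for all large $j$. Its left side is polynomial in the scalar $p^j$, so a Vandermonde argument gives $t^{-n}f\ell\in\Xi_x$.

Choose $\chi$ so that the highest weight line $L_\chi$ has stabilizer $P_K$. Then $\mathfrak g/\mathfrak p_K$ is a $P_K$-submodule of $\mathrm{Hom}(L_\chi,V_\chi/L_\chi)$. Therefore the image of $f$ in the associated bundle $(\mathfrak g/\mathfrak p_K)_\cQ$ is also a regular section of $(\mathfrak g/\mathfrak p_K)_{\cQ_x}$. Since $\cQ$ is rational, these images generate the part $\mathcal D$ of positive slopes of $(\mathfrak g/\mathfrak p_K)_\cQ$. Thus $\mathcal D$ is a subsheaf of $(\mathfrak g/\mathfrak p_K)_{\cQ_x}$.

\emph{Step 3: $\mathcal D=0$.} Let $\cQ'$ be the refinement of $\cQ$ given by the canonical reduction of $\gr\cQ$. It is rational, and its slope $e'$ is a $K$-dominant $W$-conjugate of $e$. Filter $\mathfrak g/\mathfrak p_K$ by the weights of $h$. In the graded $M_K$-module, let $D$ be the sum of the root spaces on which $e'$ is positive. It is stable under $B\cap M_K$, so the character $\det D$ is $K$-dominant.

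The graded bundle of $\mathcal D$ is $D_{\cQ'}$. By Step 2 it is a subsheaf of $D_{\cQ'_x}$, of the same rank. Also $\slo(\cQ'_x)\le_Kh$, since $\cQ'$ is rational and refines $\cQ$. If $D\ne0$, we obtain
\[
0<\deg\mathcal D\le\langle\slo(\cQ'_x),\det D\rangle\le\langle h,\det D\rangle<0,
\]
which is absurd. So $D=0$, which means that $e'$ is dominant. Hence $\cQ'$ is ordered, and $h=\pr_K\slo(\cQ'_x)\le v$ because $x\in\cU_v$.
\end{proof}

\begin{proposition}\label{prop:S1}
We have $\cU_v=\Gr_\mu^{\le v}$ if and only if \emph{(S1)} holds.
\end{proposition}

\begin{proof}
Assume (S1). Let $x\in\cU_v$, and let $\cQ$ be a rational reduction, given by $b'\in M_K(\breve F)$. To prove $\slo(\cQ_x)\le v$ we may refine $\cQ$, so we assume that $b'$ is basic in $M_K$. Then $\slo(\cQ)=we$ with $w\in W^J$.

The roots in $K_0=w^{-1}K$ vanish on $e$, and $w$ keeps the roots of $J$ positive. Hence $K_0\subset J$. So $\dot w^{-1}b'\dot w$ defines an ordered $P_{K_0}$-reduction $\cP$, and $(\cP,\cQ)$ has relative position $w$. By (F3), the vector $\zeta_0=\slo(\cP_x)$ equals $\pr_{K_0}(e+\eta)$ for some $\eta\in\Sigma$, and $\zeta_0\le v$.

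By Lemma \ref{lem:order}(3), some $\zeta=\pr_{K_1}\zeta_0$ with $K_0\subset K_1\subset J$ is $J$-dominant and $\ge_J\zeta_0$. We still have $\zeta\le v$. Lemma \ref{lem:pair} and (S1) now give
\[
\slo(\cQ_x)\le w\zeta_0\le w\zeta\le v.
\]

Conversely, assume $\cU_v=\Gr_\mu^{\le v}$, and let $\zeta=\pr_K(e+\eta)\le v$ be as in (S1). Let $u\in W$ be the shortest element with $u\zeta$ dominant. Then $uK\subset\Delta$. Conjugating by $\dot u$ a reduction of $b$ to $M_K$ given by Lemma \ref{lem:ordered}, we get a rational $P_{uK}$-reduction $\cQ$ with $\gr\cQ$ semistable of slope $ue$. By Lemma \ref{lem:lift} there is $x$ with $\gr\cQ_x$ semistable of slope $u\zeta$. As $u\zeta\le\HN(x)$, it suffices to show that $x\in\cU_v$.

Let $\cP'$ be ordered, and let $w$ be the relative position of $(\cQ,\cP')$. Choose refinements $\cB,\cB'$ in relative position $w$. Lemma \ref{lem:pair} and (F1) give
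\[
\slo(\cB')\le wue,\qquad\slo(\cB'_x)\le wu\zeta .
\]
The first inequality implies $(e,e)=(\slo(\cB'),e)\le(wue,e)$. Hence $wue=e$ and $wu\in W_J$. Since $\zeta$ is $J$-dominant, the second inequality gives $\slo(\cB'_x)\le\zeta\le v$. So $\slo(\cP'_x)\le v$.
\end{proof}

\subsection{Newton strata and the auxiliary locus}

\begin{proposition}\label{prop:S2}
If $\cU_v$ is a union of Newton strata, then \emph{(S2)} holds.
\end{proposition}

\begin{proof}
Suppose that (S2) fails for $\eta$, which we may take to be $J$-dominant. Put $\delta=e+\eta$ and $\theta=\pr_J\delta\le v$. Let $Z$ be the set of vectors
\[
\pr_{J\setminus\{\alpha\}}(\delta-k\alpha^\vee),\qquad\alpha\in R\cap J,\quad k\in\Z_{\ge1},\quad\delta_\alpha-k>v_\alpha .
\]
It is finite and non-empty. Take a minimal $\zeta\in Z$, attached to $\alpha$, and put $K=J\setminus\{\alpha\}$. Since $\zeta_\alpha>\theta_\alpha$, we have $\langle\zeta,\alpha\rangle>0$.

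By Lemma \ref{lem:order}(5), we can descend inside $\Sigma$ from $\eta$ to a $J$-antidominant element, subtracting one element of $J^\vee$ at a time. On the way we meet $\eta'$ and $\eta''$ with $(e+\eta')_\alpha=\zeta_\alpha+1$ and $(e+\eta'')_\alpha=\zeta_\alpha$.

By (F4), $\Pc$ has a refinement $\cQ$ to $P_K$ with $\gr\cQ$ semistable of slope $e-\pr_K\alpha^\vee$. Lemma \ref{lem:lift}, applied with $\eta'$, gives $x$ with $\gr\cQ_x$ semistable of slope $\zeta$. So $\cQ_x$ induces the canonical reduction of $\gr\Pc_x$. The same lemma, applied with $\eta''$ to an ordered $P_K$-reduction $\cP$, gives $y$ with $\cP_y\simeq\cQ_x$. Then $\E_y\simeq\E_x$ and $y\notin\cU_v$. Hence $x\notin\cU_v$.

So there are $\beta\in R$ and an ordered reduction $\cP'$ to $P_{J\setminus\{\beta\}}$ such that $\zeta'=\slo(\cP'_x)$ satisfies $\zeta'_\beta>v_\beta$. By (F1) we have $\zeta'\le_J\zeta$. Equality would force $\cP'=\cQ$, which is impossible because $\cQ$ is not ordered.

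As $\zeta_\beta>\theta_\beta$, the root $\beta$ lies in the component of $J$ containing $\alpha$. Lemma \ref{lem:order}(1), applied to $\delta-\zeta$, then gives $\zeta'_\beta\le\zeta_\beta<\delta_\beta$. Thus $\zeta'\in Z$, contradicting the minimality of $\zeta$.
\end{proof}

\begin{lemma}\label{lem:S2}
Assume \emph{(S2)}, and let $x\in\Gr_\mu(C)$.
\begin{enumerate}
\item If $x\in\cU_v$, the slope $\lambda$ of every refinement of $\Pc_x$ to $B$ satisfies $\pr_I\lambda\le v$.
\item If $\nu(\gr\Pc_x)=\pr_K\lambda$ with $K\subset J$, $\lambda\in\Lambda$ and $\pr_I\lambda\le v$, then $x\in\cU_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in\Sigma$ be the type of the modification from $\gr\Pc$ to $\gr\Pc_x$. Put $\delta=e+\eta$ and $\nu=\nu(\gr\Pc_x)$, so that $\nu\le_J\delta$. In both cases $\pr_J\delta\le v$.

Let $\alpha\in R$, and let $\cQ$ be any refinement of $\Pc$ to $P_{J\setminus\{\alpha\}}$. Then $\delta_\alpha-\slo(\cQ_x)_\alpha$ is a non-negative integer. So (S2) gives
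\begin{equation}\label{eq:touch}
\slo(\cQ_x)_\alpha>v_\alpha\quad\Longrightarrow\quad\slo(\cQ_x)_\alpha=\nu_\alpha=\delta_\alpha .
\end{equation}

(1) Suppose that $\lambda_\alpha>v_\alpha$ for some $\alpha\in R$. Let $\cQ_x$ be the reduction to $P_{J\setminus\{\alpha\}}$ induced by the given refinement. By (F3) for $M_J$, we have $\slo(\cQ_x)_\alpha\le\slo(\cQ)_\alpha+\eta_\alpha$. Also $\slo(\cQ)\le_Je$. So \eqref{eq:touch} forces $\slo(\cQ)=e$. This contradicts $x\in\cU_v$.

(2) If $x\notin\cU_v$, then \eqref{eq:touch} gives $\alpha\in R$ with $\nu_\alpha=\delta_\alpha>v_\alpha\ge\lambda_\alpha$. Hence $\alpha\in K$. Let $K_0$ be its component in $K$, and let $\beta$ be a neighbour of $K_0$. Lemma \ref{lem:order}(1), applied to $\delta-\nu$, gives $\delta_\beta=\nu_\beta=\lambda_\beta$. So $\beta\in R$, and therefore $\nu_\beta\le v_\beta$. The same lemma, applied to $v-\nu$, now gives $\nu_\alpha\le v_\alpha$, a contradiction.
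\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\underline{Necessity}. Suppose that $\Gr_\mu^{\le v}$ is a union of Newton strata. By Proposition \ref{prop:generic} it equals $\cU_v$. Propositions \ref{prop:S1} and \ref{prop:S2} give (S1) and (S2).

Let $\alpha,\lambda,\lambda',w$ satisfy the hypotheses of (S3). Proposition \ref{prop:pair} gives a $G$-bundle with reductions $\cP$ to $P_J$ and $\cP'$ to $P_{J\setminus\{\alpha\}}$. Choose a $J$-dominant $\eta\in\Sigma$ with $\lambda\le_Je+\eta$. Then
\[
\nu(\gr\cP)=\pr_{K_1}\lambda\le_Je+\eta .
\]
By Lemma \ref{lem:lift} there is $x$ with $\Pc_x\simeq\cP$, and $x\in\cU_v$ by Lemma \ref{lem:S2}(2). In the same way we find $y$ and an ordered reduction $\cQ$ with $\cQ_y\simeq\cP'$. Since $\E_y\simeq\E_x$, we have $y\in\cU_v$. Hence $\lambda'_\alpha\le v_\alpha$.

\underline{Sufficiency}. Suppose that the triple is $v$-separated. Then $\Gr_\mu^{\le v}=\cU_v$ by Proposition \ref{prop:S1}. Let $x\in\cU_v$, and let $y$ lie in the same Newton stratum. Over a common field we identify $\E_x$ with $\E_y$.

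Let $\alpha\in R$, and let $\cQ$ be an ordered reduction to $P_{J\setminus\{\alpha\}}$. Let $w$ be the relative position of $(\Pc_x,\cQ_y)$, and let $\lambda,\lambda'$ be the slopes of refinements to $B$ in relative position $w$. By (F1)--(F3), we have $\lambda\in\Lambda_J$ and $\lambda'\in\Lambda_{J\setminus\{\alpha\}}$. Moreover $w\lambda-\lambda'\in C_w$ by Lemma \ref{lem:pair}, and $\pr_I\lambda\le v$ by Lemma \ref{lem:S2}(1). So (S3) gives $\slo(\cQ_y)_\alpha=\lambda'_\alpha\le v_\alpha$. Thus $y\in\cU_v$.

Assertion (1) is the case $v=0$. For (2), note that $\HN$ is constant on each Newton stratum if and only if every $\Gr_\mu^{\le v}$ is a union of Newton strata.
\end{proof}

\subsection{The basic case}

\begin{corollary}\label{cor:basic}
Let $b$ be basic and $\mu$ arbitrary. Then $\Gr_\mu^{\le v}$ is a union of Newton strata if and only if $\mu^\diamond_\alpha\le v_\alpha+1$ for every $\alpha$ such that $b$ has a reduction to $M_{\Delta\setminus\{\alpha\}}$. In particular, conditions \emph{(a)} and \emph{(c)} of the introduction are equivalent.

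For any connected reductive $G$, any $\mu$ and the basic class $[b]\in B(G,\mu)$, they are also equivalent to \emph{(b)}.
\end{corollary}

\begin{proof}
Here $e=0$, $J=\Delta$ and $W^J=\{1\}$, so (S1) and (S3) hold trivially. By Lemma \ref{lem:ordered}, $R$ is the set of roots in the statement. So (S2) is the stated inequality. Dominant vectors have non-negative coordinates, hence the inequality for $v=0$ implies it for all $v$.

For the last assertion, let $\xi\in Y$ represent the class of the inner form. On the quasi-split adjoint group we have $\kappa(b)=\mu^\diamond+\xi$. So $\alpha\in R$ if and only if $\mu^\diamond_\alpha+\xi_\alpha\in\Z$. For such $\alpha$, the inequality $\mu^\diamond_\alpha\le1$ is equivalent to $\mu^\diamond_\alpha+\{\xi_\alpha\}\le1$, where the braces denote the fractional part. This is the minute criterion for (b), proved for every dominant $\mu$ in \cite[\S2.1]{CT1}.
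\end{proof}

\section{Classification in the non-basic case}\label{sec:nonbasic}

In this section we assume $\nu_b\le\mu^\diamond$. We put
\[
d=\mu^\diamond-\nu_b,\qquad\eta_0=w_Jw_0\mu^\diamond,\qquad\delta=e+\eta_0=w_Jw_0d .
\]
The vector $\delta$ is $J$-dominant, and $\pr_J\delta=\pr_J(w_0d)\le0$.

\subsection{First consequences}

\begin{proposition}\label{prop:nonbasic}
\begin{enumerate}
\item For $v=0$, conditions \emph{(S1)} and \emph{(S2)} together are equivalent to
\begin{equation}\label{eq:delta}
\delta_\alpha=0\quad(\alpha\notin J),\qquad\delta_\alpha\le1\quad(\alpha\in R).
\end{equation}
In that case, the vectors $\lambda$ in \emph{(S3)} are the $\lambda\in\Lambda$ with $\lambda\le_J\delta$ and $\pr_I\lambda\le0$. Moreover $\eta_0+\alpha^\vee\in\Sigma$ for all $\alpha\notin J$.
\item Suppose that $\Delta$ is connected, $b$ is not basic, and the Newton stratification refines the Harder-Narasimhan stratification. Then $\Delta\setminus J$ has one element, and $\delta_\alpha=0$ for all $\alpha\in R$.
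\end{enumerate}
\end{proposition}

\begin{proof}
(1) Condition (S1), applied to $\pr_J\delta$, gives $\pr_J\delta=0$. This is the first half of \eqref{eq:delta}.

Suppose that $\pr_J\delta=0$. Every $\eta\in\Sigma$ is $\ge w_0\mu^\diamond$, so $\pr_J(e+\eta)\ge0$. A $J$-dominant vector $\pr_K(e+\eta)$ is therefore $\ge0$, and (S1) follows. If $\pr_J(e+\eta)\le0$, then $w_J\eta\ge_Jw_0\mu^\diamond$, that is, $\eta\le_J\eta_0$. This gives the assertions on (S2) and (S3).

Finally $\delta\ge0$, so $\langle\delta,\alpha\rangle\le0<\langle e,\alpha\rangle$ for $\alpha\notin J$. Hence $\langle\eta_0,\alpha\rangle<0$, and Lemma \ref{lem:order}(5) applies.

(2) Let $\zeta=\pr_K(e+\eta)$ be $J$-dominant, with $I\subset K\subset J$. By Lemma \ref{lem:order}(3), some orthogonal projection $v=\pr_{K_1}\zeta$ is dominant and $\ge\zeta$. Then (S1) gives $(\zeta,\zeta)\le(v,v)$. So $\zeta=v$ is dominant.

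Apply this to $\pr_I\delta$. It has a zero coordinate, so it vanishes by Lemma \ref{lem:order}(1). Apply it also to $\pr_J(\delta+\alpha^\vee)=\pr_J\alpha^\vee$, for $\alpha\notin J$. This vector is non-zero, so all its coordinates are positive. Hence $\Delta\setminus J=\{\alpha\}$.
\end{proof}

\subsection{Quasi-split groups}

\begin{theorem}\label{thm:qs}
Suppose that $\Delta$ is connected and $[b]\in B(G,\mu)$ is not basic. Then $\Gr_\mu^{wa}$ is maximal if and only if $d_\alpha=0$ whenever $\langle\nu_b,\alpha\rangle\ne0$, and one of the conditions \emph{(i)--(iii)} of the introduction holds.
\end{theorem}

Here $\Lambda=\Z\Delta^\vee$, so $R=\{\alpha\mid\delta_\alpha\in\Z\}$. The vanishing condition on $d$ is the first half of \eqref{eq:delta}. Under it, $\delta$ is obtained from $d$ by the isomorphism of diagrams $w_Jw_0\colon-w_0J\to J$. Put
\[
\Theta=\{\beta\in\Delta\mid\delta_\beta>1\}.
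\]
In terms of $\delta$, the three conditions read as follows.
\begin{enumerate}
\item[(i)] $\Theta=\emptyset$.
\item[(ii)] $\Delta$ has type $A_{n-1}$. If $i\in\Theta$ lies in the component $\{p+1,\dots,q-1\}$ of $J$, then $[i-p,\,i+n-q]\cap R=\emptyset$.
\item[(iii)] $\Delta$ has type $D_5$ and, up to symmetry, $J=\{1,2,3,4\}$ and $\delta=(\frac35,\frac65,\frac45,\frac25,0)$.
\end{enumerate}
Each implies the second half of \eqref{eq:delta}. So we assume \eqref{eq:delta}, and we must decide when (S3) holds for $v=0$.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item If $w\beta^\vee\in\Z I^\vee$ for all $\beta\in\Theta$ and $w\in W^J$, then \emph{(S3)} holds.
\item Let $\beta=\beta_0,\dots,\beta_k=\alpha$ be a path in the Dynkin diagram, with $\beta\in\Theta$, $\alpha\in R$, and $\beta_i\in I$ for $i<k$. If $w\beta^\vee-\sum_i\beta_i^\vee\in C_w$ for some $w\in{}^{J\setminus\{\alpha\}}W^J$, then \emph{(S3)} fails.
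\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vector $\lambda$ as in Proposition \ref{prop:nonbasic}(1) has positive coordinates only on $\Theta$. So it is $\le_J$ a combination of elements of $\Theta^\vee$. Hence $\lambda'_\alpha\le(w\lambda)_\alpha\le0$ for $\alpha\in R$.

(2) Take $\lambda=\beta^\vee$ and $\lambda'=\sum_i\beta_i^\vee$. It suffices to check that $\lambda'\in\Lambda_{J\setminus\{\alpha\}}$. If $\alpha\in J$, put $\delta'=\delta$. Then $\delta'_\alpha=1$, by Lemma \ref{lem:order}(1) and \eqref{eq:delta}. If $\alpha\notin J$, let $\delta'$ be the $J$-dominant $W_J$-conjugate of $\delta+\alpha^\vee$.

In both cases $\delta'\in e+\Sigma$ is $J$-dominant and $\ge0$, and it agrees with $\lambda'$ outside $J\setminus\{\alpha\}$. Its coordinates are concave along the path and at least $1$ at both ends. Hence $\lambda'\le_{J\setminus\{\alpha\}}\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qs}]
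\underline{Sufficiency}. We apply Lemma \ref{lem:path}(1). Case (i) is trivial. In case (ii), every $w\in W^J$ satisfies
\[
i-p\le w(i)<w(i+1)\le i+1+n-q .
\]
So $w\alpha_i^\vee$ is supported on $[i-p,\,i+n-q]$. In case (iii), we have $I=J$, and $\Theta$ consists of $\varepsilon_2-\varepsilon_3$. An element of $W^J$ changes the signs of the last $0$, $2$ or $4$ basis vectors. So it sends $\varepsilon_2-\varepsilon_3$ into $\Z J^\vee$.

\underline{Necessity}. Assume (S3), and let $\beta\in\Theta$. Let $K\subset H$ be the components of $I$ and of $J$ containing $\beta$. Note that $H\ne\Delta$.

The restriction of $\delta$ to $H$ is a dominant weight of the root system with basis $H^\vee$. It has a coordinate $>1$, but no integral coordinate $>1$. The tables of fundamental weights in \cite{Bo} leave three possibilities:
\begin{itemize}
\item $H$ has type $A$;
\item $H^\vee$ has type $B_3$ and $\delta|_H=(\frac12,1,\frac32)$;
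\item $H$ has type $D_5$ and, up to symmetry, $\delta|_H=(\frac12,1,\frac32,\frac34,\frac54)$.
\end{itemize}
Indeed, in the exceptional types some coordinate of a non-zero dominant weight is always an integer $\ge2$. In types $B_r$, $C_r$ ($r\ge3$) and $D_r$, the second coordinate is always an integer, and it equals $1$ only for the first fundamental weight and the spin weights. In all three cases $K$ has type $A$.

\emph{Claim. Let $S\subset\Delta\setminus\{\beta\}$ be connected and adjacent to $\beta$, with opposition involution $*$. Suppose that no interior node of the chain $K\cap(S\cup\{\beta\})$ has a neighbour in $S\setminus K$. Then}
\[
S=(K\cap S)\cup(H\cap S)^* .
\]

The vector $w_S\beta^\vee$ has support $S\cup\{\beta\}$, and $w_{S\cap J}\beta^\vee-\beta^\vee$ is supported on $H\cap S$. So the support of $w_Sw_{S\cap J}\beta^\vee$ contains $S\setminus(H\cap S)^*$. If the Claim fails, there is therefore a shortest $w\in W_S\cap W^J$ with $w\beta^\vee\notin\Z K^\vee$.

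Let $\alpha$ be a left descent of $w$. Then $s_\alpha w\beta^\vee$ is the sum of the simple coroots along a segment of $K$ starting at $\beta$. So $\alpha$ is the only node outside $K$ in the support of $w\beta^\vee$, and in particular it is the only left descent. It lies in $R$, and by hypothesis it is adjacent to the last node of the segment. Since $\alpha^\vee\in C_w$, Lemma \ref{lem:path}(2) contradicts (S3). This proves the Claim.

\emph{Case 1: $\Delta$ has type $A$.} The Claim, applied to the components of $\Delta\setminus\{\beta\}$, is exactly (ii).

\emph{Case 2: $\Delta$ has a multiple bond.} There is no branch node, so the Claim applies to every $S$. If $H^\vee$ has type $B_3$, then $K=\{\beta\}$, and the Claim gives $\Delta=H$, which is excluded.

Suppose that $H$ has type $A$. If $\beta$ is an end of the multiple bond, let $S$ consist of the other end. Otherwise let $S$ be the component of $\Delta\setminus\{\beta\}$ containing the bond. In both cases $*$ is trivial, so $S\subset H$. Then $H$ contains the bond, a contradiction.

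\emph{Case 3: $H$ has type $D_5$.} Some $\gamma\notin J$ is adjacent to the node $1$, $4$ or $5$ of $H$. Lemma \ref{lem:path}(2) gives a contradiction, with $(\beta,w)$ respectively equal to
\[
(3,\ s_2s_1s_\gamma),\qquad(5,\ s_2s_3s_4s_\gamma),\qquad(5,\ s_\gamma).
\]

\emph{Case 4: $\Delta$ has a branch node $z$, and $H$ has type $A$.} We have $\beta\ne z$, for otherwise the Claim fails for $S$ a neighbour of $z$ outside $H$. Let $S$ consist of the path from $\beta$ (excluded) to $z$, together with the two other neighbours $z',z''$ of $z$. It has type $D_m$ with $m\ge3$.

If $K$ contained neither $z'$ nor $z''$, the Claim would put both in $H$, which is impossible. So we may assume $z'\in K$, and then $z''\notin J$. If $m$ is even, the involution $w_Sw_{S\setminus\{z''\}}$ sends $\beta^\vee$ to the sum along the path from $\beta$ to $z''$, and Lemma \ref{lem:path}(2) gives a contradiction. Hence every element of $\Theta\cap H$ is at odd distance from $z$. In particular, the neighbours of $\beta$ are not in $\Theta$.

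Number $H$ as $1,\dots,r-1$ with $\beta<z$, and put $\delta_0=\delta_r=0$. The differences $\delta_{j+1}-\delta_j$ are non-increasing and congruent modulo $\Z$. They are positive before $\beta$ and negative after it. Since $\delta_{\beta+1}<1$ and $\beta+2\le r-1$, the negative ones all have the same value $-s$, with $s<\frac12$. The positive ones are $\ge1-s>\frac12$, so $\beta\le2$.

If $\beta=1$, then $\delta_2\ge2-2s>1$, which is false. So $\beta=2$, $\delta_1=1-s$, and $\delta_j=2-js$ for $j\ge2$. Now $s=2/r$, and $\delta_3<1$ gives $s>\frac13$. Hence $r=5$, $z=3$ and $\delta|_H=(\frac35,\frac65,\frac45,\frac25)$.

If $\Delta=H\cup\{z''\}$, we are in case (iii). Otherwise a further node $\gamma$ is adjacent to $z''$, to $4$ or to $1$.
\begin{itemize}
\item In the first case, the Claim fails for $S=\{3,z'',\gamma\}$.
\item In the second case, Lemma \ref{lem:path}(2) applies with $w=s_{z''}s_3s_4s_\gamma$.
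\item In the third case, we have a subdiagram of type $D_6$ with $\gamma=\varepsilon_1-\varepsilon_2$, $\beta=\varepsilon_3-\varepsilon_4$ and $z''=\varepsilon_5+\varepsilon_6$. Lemma \ref{lem:path}(2) applies with the involution $w(a_1,\dots,a_6)=(-a_1,a_2,a_3,-a_6,-a_5,-a_4)$.
\end{itemize}
Each case contradicts (S3).
\end{proof}

\subsection{The two stratifications for $\GL_n$}

\begin{theorem}\label{thm:gl}
Let $\mu=(\mu_1\ge\dots\ge\mu_n)$, and let $[b]\in B(\GL_n,\mu)$ be non-basic. The Newton stratification refines the Harder-Narasimhan stratification if and only if $\Gr_\mu^{wa}$ is maximal, the isocrystal of $b$ has exactly two slopes, and each of its isoclinic parts satisfies one of the following conditions.
\begin{enumerate}
\item It is simple.
\item The cocharacter $\mu$ has a constant value $a$ on the corresponding block, and $(m-j)S_j\le m$ for $0<j<m$. Here $m$ is the size of the block, and $S_j$ is the sum of the $j$ largest among $|\mu_1-a|,\dots,|\mu_n-a|$.
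\end{enumerate}
\end{theorem}

\begin{proof}
An isoclinic part is simple if and only if its block has no interior node in $R$. By Proposition \ref{prop:nonbasic}(2) and Lemma \ref{lem:order}(1), we may therefore assume that $\Gr_\mu^{wa}$ is maximal, that there are two slopes, and that each block is simple or has $\mu$ constant. We check (S1)--(S3) for all $v$. The coordinates $\lambda_j$ are now the partial sums of the entries of $\lambda$, with $\lambda_0=\lambda_n=0$. Let $J=\Delta\setminus\{k\}$.

On the first block, $-e$ is the average of the $k$ smallest entries of $\mu$. On the second, it is the average of the $n-k$ largest. So for $I\subset K\subset J$, the entries of $\pr_K(e+\eta)$ are $\ge0$ on the first block and $\le0$ on the second. This gives (S1).

In particular $\pr_J(e+\eta)$ is dominant. So (S2) holds for all $v$ if and only if $(\eta-\pr_J\eta)_\alpha\le1$ for all $\eta\in\Sigma$ and $\alpha\in R$. Consider the $j$-th node of a block on which $\mu$ is constant. The maximum of the left side there is $\frac{m-j}mS_j$ if $a=\mu_n$, and $\frac jmS_{m-j}$ if $a=\mu_1$. This gives the inequalities in (2).

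It remains to see that (S3) always holds. Let $\lambda\in\Lambda_J$ with $\pr_I\lambda\le v$. The smallest entries of $\eta_0$ end the first block, and its largest entries begin the second. Hence
\[
\lambda_{k\pm j}-\lambda_k\le\delta_{k\pm j}.
\]
Condition (ii), together with the vanishing of $\delta$ on $R$, gives $\delta_{k\pm j}<1$ for $j\le\min(k,n-k)$. So $\lambda_{k\pm j}\le\lambda_k$ for these $j$.

Let $w\in W^J$ and $r\in R$. By symmetry we may assume $r\le k$. For some $j\le\min(r,n-k)$ we have
\[
(w\lambda)_r=\lambda_{r-j}+\lambda_{k+j}-\lambda_k\le\lambda_{r-j}.
\]
If $r=k$, this is at most $\lambda_k\le v_k$. If $r<k$, then $\delta$ vanishes on the first block, all of whose nodes lie in $R$. So $\lambda_{r-j}\le\min(v_{r-j},v_k)\le v_r$, by concavity of $v$. In both cases $(w\lambda)_r\le v_r$, which implies (S3).
\end{proof}

\end{document}
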